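\documentclass[aps,pre,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}

\begin{document}

\title{Optimal work extraction with two-way feedback and the work that stays locked in correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much work can be drawn from a quantum system with the help of a correlated ancilla when the two never interact, but many copies are processed together and classical messages travel back and forth any number of times. The optimal gain is a regularized two-way measure of classical correlations, and it can include the whole work value of discord. We then ask when nothing is lost. For tests with positive partial transpose, which cover all such protocols, the answer is complete in every dimension: the loss vanishes exactly when partial transposition maps each spectral projector of the state to a projector. One entangled eigenvector with a nondegenerate eigenvalue therefore costs a finite amount of work per copy, even in a separable state. Finally, we exhibit states with a product eigenbasis for which every protocol loses work at a positive rate, although a separable measurement would lose none.
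\end{abstract}

\maketitle

\section{Introduction}

Correlations store free energy, and a basic question of quantum thermodynamics is which operations can release it. Manzano, Plastina and Zambrini \cite{MPZ} showed that measuring an ancilla $A$ and feeding back the outcome raises the work extractable from a system $S$ by at most $k_BT$ times the classical correlations \cite{HV}, and that this value is reached. To recover the remainder, the discord, they coupled $S$ to $A$. Morris, Lami and Adesso \cite{MLA} extended the one-way formula to collective measurements. They also introduced the two-way problem, for which they obtained only bounds. Recently Wilde \cite{Wilde} showed that a second round of communication helps in the related task of distilling common randomness \cite{DW04} from isotropic qubit states.

The work that is lost when only local operations and classical communication (LOCC) are available is known as the deficit \cite{OHHH,Hor05,Dev05,Yada}. It is bounded below by the relative entropy of entanglement \cite{Hor05}, and computable converse bounds were derived in Refs.~\cite{Synak,LRWW}. With many copies and unlimited two-way communication, however, we know of no published bound that is nontrivial on a separable state. Those of Ref.~\cite{Synak}, for instance, vanish on all separable Werner and isotropic states.

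In this letter we first solve the two-way problem of Ref.~\cite{MLA}. We then derive a single-copy lower bound on the lost work, and identify exactly the states for which the standard relaxation of LOCC, based on partial transposition, permits zero loss. Lastly we show that LOCC loses work even where this relaxation does not. All results hold for any number of rounds of communication.

\section{Setup}

We consider $n$ copies of a finite-dimensional state $\rho\equiv\rho_{SA}$, a Hamiltonian $H_S$, and a bath at inverse temperature $\beta=1/k_BT$. Let $\gamma=e^{-\beta H_S}/Z_S$. We write $S(\cdot)$ and $H(\cdot)$ for the von Neumann and Shannon entropies, $D$ for the relative entropy and $I$ for the mutual information, all in nats. Without help, the extractable work per copy is $\mathcal W_S^\beta=k_BT\,D(\rho_S\|\gamma)$.

We adopt the operations of Ref.~\cite{MLA}. The agent at $A$ may apply any instrument. The agent at $S$ may attach and discard auxiliary systems in their Gibbs states, and may apply any instrument each of whose branches maps the Gibbs state to a multiple of itself. The agents exchange finitely many classical messages, whose number may grow arbitrarily with $n$. Work is stored at $S$ in a battery of qubits with adjustable gap. These start in the ground state and must all end in the excited state, with an error that vanishes as $n\to\infty$. We denote the optimal work per copy by $\mathcal W^\beta_S+\Delta\mathcal W_\leftrightarrow$. The known bounds are \cite{MPZ,MLA}
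\begin{equation}\label{eq:known}
J(\rho)\le J^\infty(\rho)\le\beta\,\Delta\mathcal W_\leftrightarrow\le I(\rho),
\end{equation}
where $J$ is the classical correlation obtained by measuring $A$ and $J^\infty$ is its regularization.

Two quantities will describe the optimum. For the first, consider a finite sequence of local measurements that alternate between $A$ and $S$. Each has one Kraus operator per outcome and may depend on earlier outcomes. Calling $R_k$ the $k$-th outcome, we set
\begin{equation}\label{eq:J2}
J_\leftrightarrow(\rho)=\sup\Big[\sum_{k\,\mathrm{at}\,A}I(R_k{:}S|R_{<k})+\sum_{k\,\mathrm{at}\,S}I(R_k{:}A|R_{<k})\Big],
\end{equation}
with each term evaluated just after step $k$, and $J^\infty_\leftrightarrow=\sup_nJ_\leftrightarrow(\rho^{\otimes n})/n$. This is a quantum version of the interactive information familiar from classical common randomness \cite{AC}.

For the second, let $M=\{M_t\}$ be a measurement with outcome probabilities $p_t$. Its observational entropy is $S_M=\sum_tp_t\ln(\tr M_t/p_t)$. We regularize the LOCC entropy gap studied in Ref.~\cite{Obs}:
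\begin{equation}\label{eq:Delta}
\Delta^\infty(\rho)=\inf_n\ \inf_{M\in\mathrm{LOCC}}\Big[\frac1nS_M(\rho^{\otimes n})-S(\rho)\Big].
\end{equation}

\section{Extracting work by two-way feedback}

Our first main result, derived in Appendix~\ref{app:rate}, is that for every state, Hamiltonian and temperature
\begin{equation}\label{eq:result1}
\Delta\mathcal W_\leftrightarrow=k_BT\,J^\infty_\leftrightarrow(\rho)=k_BT\,[I(\rho)-\Delta^\infty(\rho)].
\end{equation}
The gain is symmetric in $S$ and $A$, although work is drawn only at $S$. The reason is that the agent at $S$ need not send an outcome in full. A short hash suffices, because the ancilla supplies the missing information \cite{DW03}. The helper then returns the decoded outcome, which allows its record to be erased for free. Compression with gentle decoding also drives the protocol of Ref.~\cite{Wilde}; here it moves all of the gain to one side.

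Equation~\eqref{eq:result1} shows that discord can be converted into work without interaction. Take $\rho=\sum_yp_y\ket y\!\bra y_S\otimes\alpha^y_A$ with noncommuting $\alpha^y_A$. Its discord is positive, and $J^\infty=J<I$ because $J$ is additive on separable states \cite{DW04}. Yet one measurement of $y$ gives $J_\leftrightarrow=I$. Likewise, the two-round rate of Ref.~\cite{Wilde} is an instance of the sum in Eq.~\eqref{eq:J2}, so $\Delta\mathcal W_\leftrightarrow>k_BTJ^\infty$ for the noisy isotropic qubit states treated there.

For pure states the outcome is the opposite. Ref.~\cite{MLA} left open whether collaboration can double the gain from $k_BTS(\rho_S)$ to $2k_BTS(\rho_S)$. It cannot. A step at $A$ lowers the average entropy of $S$ by exactly its term in Eq.~\eqref{eq:J2}. A step at $S$ lowers it by the information that $R_k$ carries about a purification of $S$, which is at least its term. Hence $J_\leftrightarrow^\infty\le S(\rho_S)$ for all states.

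\section{Work locked by entangled eigenstates}

By Eq.~\eqref{eq:result1}, $k_BT\Delta^\infty$ is the work per copy that no protocol can reach without coupling $S$ to $A$. To bound it we follow Ref.~\cite{Synak} and use the partial transposition $\Gamma$. Let $\Delta_{\rm PPT}(\rho)$ be the infimum of $\xi-S(\rho)$ over all $\xi$ for which there are operators $\Lambda_n$ with
\begin{equation}\label{eq:test}
\begin{gathered}
0\le\Lambda_n\le\id,\qquad0\le\Lambda_n^\Gamma\le\id,\\
\liminf_n\tr[\Lambda_n\rho^{\otimes n}]>0,\qquad\limsup_n\tfrac1n\ln\tr\Lambda_n\le\xi .
\end{gathered}
\end{equation}
These are tests of $\rho$ against white noise with positive partial transpose (PPT), a problem previously analyzed for pure states \cite{OH}. Appendix~\ref{app:rate} shows that $\Delta^\infty\ge\Delta_{\rm PPT}$. A protocol that localizes purity also yields an LOCC test with the corresponding trace \cite{Synak}, so all our lower bounds apply to the asymptotic two-way deficit of Refs.~\cite{OHHH,Hor05}.

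The useful single-copy object is $Y_z=(\rho^z)^\Gamma$ for complex $z$, with powers taken on the support of $\rho$. Since $\Gamma$ preserves the Hilbert--Schmidt norm, the squared singular values of $Y_{1/2+is}$ form a probability vector $\lambda(s)$ for each real $s$. In Appendix~\ref{app:bound} we prove
\begin{equation}\label{eq:bound}
\begin{gathered}
\Delta^\infty\ge\Delta_{\rm PPT}\ge\frac\pi4\int_{-\infty}^\infty\frac{g(s)\,ds}{\cosh^2\pi s},\\
g(s)=\min_q\big[D(q\|\lambda(s))+|H(q)-S(\rho)|\big],
\end{gathered}
\end{equation}
where $q$ ranges over probability vectors. For a maximally entangled state of Schmidt rank $d$, this gives the exact value $\ln d$.

Full extraction thus requires $H(\lambda(s))=S(\rho)$ for every $s$. This condition is very restrictive, and it leads to our second main result (Appendix~\ref{app:zero}). If $P_j$ are the spectral projectors of $\rho$, then in all finite dimensions
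\begin{equation}\label{eq:result2}
\Delta_{\rm PPT}(\rho)=0\iff P_j^\Gamma\ \text{is a projector for every }j .
\end{equation}

A rank-one projector passes this test only if it is a product. Therefore \emph{one entangled eigenvector with a nondegenerate eigenvalue implies $\Delta\mathcal W_\leftrightarrow<k_BTI(\rho)$}. For states with a nondegenerate spectrum, $\Delta_{\rm PPT}$ vanishes precisely when the eigenbasis is a product basis. The criterion also covers degenerate states. In every dimension, all Werner and isotropic states except the maximally mixed one violate it, so the loss persists deep inside the separable region. Since Eq.~\eqref{eq:test} only asks for a nonvanishing success probability, the loss cannot be removed by tolerating a large fixed error.

\section{Work locked by product eigenstates}

It remains to ask whether a product eigenbasis is enough. Such a basis defines a separable measurement with $S_M=S(\rho)$, so no relaxation to separable or PPT measurements can detect a loss. On the other hand, some product bases cannot be measured by LOCC \cite{Domino}. Our third main result is that this obstruction can survive collective processing.

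Let $\{\ket x=\ket{a_x}\ket{b_x}\}$ be an orthonormal product basis, and let $\mathcal C$ be a subset with two properties:
\begin{itemize}
\item[(i)] the only product vectors in its span are multiples of its elements;
\item[(ii)] its elements cannot be identified by LOCC with arbitrarily small error.
\end{itemize}
Let $p^0$ be any distribution whose support is $\mathcal C$. In Appendix~\ref{app:product} we prove that there is $c>0$ such that, for all $p$ close enough to $p^0$,
\begin{equation}\label{eq:result3}
\Delta^\infty\Big(\sum_xp_x\ket x\!\bra x\Big)\ge c .
\end{equation}

Such sets exist. Take the nine domino states $\ket{\tilde a_x}\ket{\tilde b_x}$ of two qutrits \cite{Domino}, and give each party the weak tag $\ket{u_x}=\sqrt{1-\kappa}\ket0+\sqrt\kappa\ket x\in\mathbb C^{10}$, $x=1,\dots,9$. The states
\begin{equation}
\ket{a_x}\ket{b_x}=\big(\ket{\tilde a_x}\ket{u_x}\big)\otimes\big(\ket{\tilde b_x}\ket{u_x}\big)
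\end{equation}
are orthonormal. Completing each $\ket{u_x}$ to a basis of $\mathbb C^{10}$, on both sides, extends them to a product basis.

For $\kappa>0$ both local families are linearly independent. The Schmidt rank of $\sum_xc_x\ket{a_x}\ket{b_x}$ is then the number of nonzero $c_x$, which gives (i). Every LOCC protocol identifies equiprobable domino states with error at least $1.9\times10^{-8}$ \cite{CLMO}. Our states lie within trace distance $\sqrt{2\kappa}$ of the dominoes with fixed tags $\ket0\ket0$, so (ii) holds for small $\kappa$.

The distributions allowed in Eq.~\eqref{eq:result3} include ones with full support and distinct entries. Nonlocality without entanglement can therefore carry an extensive thermodynamic cost, even for full-rank states with a unique eigenbasis.

\section{Conclusions}

We have found the optimal work gain from arbitrary classical feedback between a system and an ancilla. Depending on the state, it contains all, part or none of the work value of discord. We have also shown that two different mechanisms make an interaction indispensable: spectral projectors that are not preserved as projectors by partial transposition, and product eigenstates that cannot be told apart locally.

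Two limitations should be stated. Equation~\eqref{eq:result1} is regularized, and we do not have a single-copy expression for it. Moreover, our characterization of zero loss is complete for PPT tests but not for LOCC. In particular, the untagged domino basis violates condition (i), and we have not decided whether its generic mixtures have $\Delta^\infty>0$.

\appendix

\section{Optimal rate of two-way feedback}\label{app:rate}

We prove three inequalities that close into Eq.~\eqref{eq:result1}. Write $E=\tr[H_S\rho_S]$, so that $\beta\mathcal W_S^\beta=\beta E+\ln Z_S-S(\rho_S)$. If a battery stores work $nW$ and its ground state has Gibbs weight $u$, its charged state has Gibbs weight $ue^{-n\beta W}$.

\subsection{Proof of $\beta\Delta\mathcal W_\leftrightarrow\le I-\Delta^\infty$}

Let $W$ be achievable. Running the protocol and checking the battery is an LOCC measurement on the $n$ copies. Call $\Lambda_n^0$ its element for a charged battery, so that $\tr[\Lambda_n^0\rho^{\otimes n}]\to1$.

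If the system and the battery both start in their Gibbs states, uncorrelated with the ancillas, then the battery stays thermal. The ground state of the battery is at most $1/u$ times its Gibbs state. Hence, for every state $\sigma$ of the ancillas,
\begin{equation}
\tr[\Lambda^0_n(\gamma^{\otimes n}\otimes\sigma)]\le e^{-n\beta W}.
\end{equation}

Now precede the protocol by two local projections, and reject if either fails. The first, $\Pi_S$, selects energies up to $n(E+\delta)$, so $\Pi_S\le e^{n\beta(E+\delta)}Z_S^n\gamma^{\otimes n}$. The second is a typical projector $\Pi_A$ of rank at most $e^{n[S(\rho_A)+\delta]}$. By the gentle measurement lemma \cite{Winter}, the resulting LOCC test $\Lambda_n$ accepts $\rho^{\otimes n}$ with probability tending to one. Choosing $\sigma\propto\Pi_A$ gives
\begin{equation}\label{eq:trace}
\tfrac1n\ln\tr\Lambda_n\le S(\rho)+I(\rho)-\beta(W-\mathcal W^\beta_S)+O(\delta).
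\end{equation}
For $M=\{\Lambda_n,\id-\Lambda_n\}$, the right-hand side bounds $S_M/n$ up to a vanishing term, which proves the inequality.

Both $\Lambda_n$ and $\id-\Lambda_n$ are separable, so Eq.~\eqref{eq:test} holds. Thus Eq.~\eqref{eq:trace} also gives $\Delta_{\rm PPT}\le I-\beta\Delta\mathcal W_\leftrightarrow$. Once Eq.~\eqref{eq:result1} is established, this reads $\Delta_{\rm PPT}\le\Delta^\infty$.

\subsection{Proof of $I-\Delta^\infty\le J_\leftrightarrow^\infty$}

Announcing all Kraus indices of an LOCC measurement does not increase $S_M$, by the log-sum inequality. We may thus assume that the transcript $t$ has a product Kraus operator $L_t\otimes K_t$. At each stage define
\begin{equation}
\Psi=\sum_tp_t\big[\ln p_t+D(\rho_{S|t}\|L_tL_t^\dagger)+D(\rho_{A|t}\|K_tK_t^\dagger)\big].
\end{equation}
Initially $\Psi=-S(\rho_S)-S(\rho_A)$.

In a step at $A$, the first and third terms together do not increase, by data processing for that instrument. The second increases by exactly $I(R_k{:}S|R_{<k})$. The same holds with $S$ and $A$ exchanged. At the end $\Psi\ge-S_M$, because $D(\omega\|X)\ge-\ln\tr X$ for any state $\omega$. Therefore
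\begin{equation}
J_\leftrightarrow(\rho)\ge S(\rho_S)+S(\rho_A)-S_M(\rho).
\end{equation}
Applying this to $\rho^{\otimes n}$ proves the inequality.

\subsection{Proof of $J_\leftrightarrow^\infty\le\beta\Delta\mathcal W_\leftrightarrow$}

We use a standard completion of Gibbs-sub-preserving maps (cf.\ Ref.~\cite{FR}). Let completely positive maps $\mathcal N_h$ have a trace-nonincreasing sum $\mathcal N$, and suppose that
\begin{equation}\label{eq:sub}
\mathcal N_h(\gamma_{\rm in})\le q_h\gamma_{\rm out},\qquad\textstyle\sum_hq_h=1 .
\end{equation}
They become an allowed instrument if we add to $\mathcal N_h$ the map
\begin{equation}
X\mapsto\big[\tr X-\tr\,\mathcal N(X)\big]\frac{q_h\gamma_{\rm out}-\mathcal N_h(\gamma_{\rm in})}{1-\tr\,\mathcal N(\gamma_{\rm in})}.
\end{equation}
Nothing is added if the denominator vanishes. The input and output systems may differ, since the output can be attached in its Gibbs state and the input discarded.

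Fix an $r$-step protocol in Eq.~\eqref{eq:J2} and run it on $n$ copies in parallel. Let $s_k$ be the single-copy entropy of $S$ conditioned on $R_{\le k}$. For an $n$-copy transcript $t$ of the first $k$ steps, let $\Pi_t$ project onto the eigenvalues of $\rho_{S|t}$ between $e^{-n(s_k+\delta)}$ and $e^{-n(s_k-\delta)}$.

After step $k$ the system will be stored in a memory of dimension $D_k$ with degenerate energy levels. Using many battery qubits with a small gap makes $\ln(1/u)$ larger than any given multiple of $n$. The memories below are then large enough for their contents, and rounding $D_k$ to an integer is negligible.

\emph{Start.} Project the system onto energies of at least $n(E-\delta)$ and the battery onto its ground state, and embed the result isometrically in the first memory. Condition~\eqref{eq:sub} holds if
\begin{equation}\label{eq:D0}
\ln D_0-ns_0=\ln(1/u)+n\beta(\mathcal W_S^\beta-\delta).
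\end{equation}

\emph{Steps at $A$.} The helper measures and announces the outcomes. Here $D_k=D_{k-1}$ and $s_{k-1}-s_k=I(R_k{:}S|R_{<k})$.

\emph{Steps at $S$.} Let $L_j$ be the $n$-copy Kraus operators given $t$. By classical compression with quantum side information \cite{DW03}, there is a function $f$ with $N=e^{n[H(R_k|AR_{<k})+\delta]}$ values such that $j$ can be decoded from $f(j)$, $t$ and the ancillas with vanishing error. The agent at $S$ applies
\begin{equation}
\mathcal N_h(X)=\sum_{j:f(j)=h}\ket j\!\bra j\otimes\Pi_{tj}L_j\Pi_tX\Pi_tL_j^\dagger\Pi_{tj},
\end{equation}
where the sum is restricted to $p(j|t)\le e^{-n[H(R_k|R_{<k})-\delta]}$. Using $\Pi_t\le e^{n(s_{k-1}+\delta)}\rho_{S|t}$ and $L_j\rho_{S|t}L_j^\dagger=p(j|t)\rho_{S|tj}$, we find
\begin{equation}
\mathcal N_h(\id)\le e^{n[s_{k-1}-s_k-H(R_k|R_{<k})+3\delta]}\,\id .
\end{equation}
Hence Eq.~\eqref{eq:sub} holds with $q_h=1/N$ if
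\begin{equation}\label{eq:Dk}
\ln\frac{D_k}{D_{k-1}}=n\big[s_k-s_{k-1}+I(R_k{:}A|R_{<k})-4\delta\big].
\end{equation}
The helper receives $h$, decodes $j$ and announces it. The register $\ket j$ is then reset by a unitary.

\emph{End.} The map that tests $\Pi_t$ and, on success, prepares the charged battery satisfies Eq.~\eqref{eq:sub} provided $e^{n(s_r+\delta)}/D_r\le ue^{-n\beta W}$.

In both kinds of step, $\ln D_k-ns_k$ grows by $n$ times the corresponding term of Eq.~\eqref{eq:J2}, up to $4n\delta$. With Eq.~\eqref{eq:D0}, we can therefore take $\beta(W-\mathcal W_S^\beta)$ equal to the sum in Eq.~\eqref{eq:J2}, up to $O(\delta)$.

Each of the finitely many projections and decodings succeeds with probability tending to one. By the gentle measurement lemma, the accumulated error vanishes. Letting $\delta\to0$, and replacing $\rho$ by $\rho^{\otimes m}$ for arbitrary $m$, completes the proof.

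\section{Single-copy bound on the lost work}\label{app:bound}

Let $\Lambda_n$ satisfy Eq.~\eqref{eq:test}, and abbreviate $S_\rho=S(\rho)$. The strong converse of the quantum Stein lemma \cite{ON} states that, for any $\sigma\ge0$ whose support contains that of $\rho$,
\begin{equation}\label{eq:stein}
\liminf_n\tfrac1n\ln\tr[\Lambda_n\sigma^{\otimes n}]\ge S_\rho+\tr[\rho\ln\sigma].
\end{equation}
In particular $\xi\ge S_\rho$. Consider the entire function
\begin{equation}
F_n(z)=\tr[\Lambda_n(\rho^z)^{\otimes n}]=\tr[\Lambda_n^\Gamma Y_z^{\otimes n}],
\end{equation}
which is bounded on vertical strips. We have $|F_n(1+is)|\le1$, and Eq.~\eqref{eq:stein} gives $F_n(x)\ge e^{n(1-x)S_\rho-o(n)}$ for real $x$.

On the line $z=1/2+is$ we apply von Neumann's trace inequality to the second expression for $F_n$. The singular values of $Y_z^{\otimes n}$ fall into polynomially many types $q$. Type $q$ contains at most $e^{nH(q)}$ of them, each equal to $e^{-n[H(q)+D(q\|\lambda(s))]/2}$. The singular values of $\Lambda_n^\Gamma$ are at most one, and they sum to $\tr\Lambda_n$. Thus, uniformly in $s$ and up to a term that vanishes as $n\to\infty$,
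\begin{align}
\tfrac2n\ln|F_n(z)|&\le\max_q\big[2\min\{H(q),\xi\}-H(q)-D(q\|\lambda(s))\big]\nonumber\\
&=\xi-\min_q\big[D(q\|\lambda(s))+|H(q)-\xi|\big]\nonumber\\
&\le2\xi-S_\rho-g(s).\label{eq:line}
\end{align}

We now use Hirschman's form of the three-lines theorem \cite{Hirsch}, whose value for entropy inequalities is known from Ref.~\cite{SBT}. If $G$ is bounded and holomorphic on $0\le\mathrm{Re}\,w\le1$, with $|G|\le1$ on $\mathrm{Re}\,w=0$, then for $0<\theta<1$
\begin{equation}
\ln|G(\theta)|\le\theta\int\mu_\theta(t)\ln|G(1+it)|\,dt,
\end{equation}
where $\mu_\theta(t)=\sin(\pi\theta)/[2\theta(\cosh\pi t+\cos\pi\theta)]$ is a probability density. Taking $G(w)=F_n(1-w/2)$ and letting $n\to\infty$, we obtain
\begin{equation}
S_\rho\le2\xi-S_\rho-\int\mu_\theta(t)\,g(-t/2)\,dt .
\end{equation}
As $\theta\to0$, $\mu_\theta(t)\to\pi/[2(\cosh\pi t+1)]$. Fatou's lemma and the substitution $s=-t/2$ give Eq.~\eqref{eq:bound}.

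\section{States that lose no work under PPT tests}\label{app:zero}

Suppose first that all $P_j^\Gamma$ are projectors. They sum to the identity, so they are mutually orthogonal. The typical projector of $\rho^{\otimes n}$ is a sum of distinct tensor products of the $P_j$, and its partial transpose is therefore also a projector. It satisfies Eq.~\eqref{eq:test} with $\xi$ arbitrarily close to $S_\rho$, so $\Delta_{\rm PPT}=0$.

For the converse, assume $\Delta_{\rm PPT}(\rho)=0$ and write $\rho'=\rho^\Gamma$. We proceed in four steps, repeatedly using
\begin{equation}\label{eq:HS}
\tr\,Y_z=\tr\rho^z,\qquad\tr[Y_zY_w]=\tr\rho^{z+w}.
\end{equation}

\subsection{The partial transpose is a state with zero loss}

Let $\tau$ be a full-rank state. For small $\epsilon>0$ the operator $\sigma=(\tau^\epsilon)^\Gamma$ is positive definite. H\"older's inequality and $0\le\Lambda_n^\Gamma\le\id$ give
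\begin{equation}
\tr[\Lambda_n\sigma^{\otimes n}]=\tr[\Lambda_n^\Gamma(\tau^{\otimes n})^\epsilon]\le(\tr\Lambda_n)^{1-\epsilon}.
\end{equation}
Comparing with Eq.~\eqref{eq:stein} and letting $\xi\to S_\rho$, we get $\tr[\rho\ln\sigma]\le-\epsilon S_\rho$. Since $\ln\sigma=\epsilon(\ln\tau)^\Gamma+O(\epsilon^2)$, it follows that
\begin{equation}
\tr[\rho'\ln\tau]\le-S_\rho\quad\text{for all full-rank states }\tau .
\end{equation}

If $\rho'$ had a negative eigenvalue, the left-hand side would diverge to $+\infty$ as the weight of $\tau$ on that eigenvector tends to zero. Hence $\rho'$ is a state, and $\tau\to\rho'$ gives $S(\rho')\ge S_\rho$. The operators $\Lambda_n^\Gamma$ satisfy Eq.~\eqref{eq:test} for $\rho'$ with the same $\xi$, so $\Delta_{\rm PPT}(\rho')=0$. Everything we prove about $\rho$ thus also holds for $\rho'$.

\subsection{The spectrum of $Y_zY_{1-z}$ is constant}

The claim is trivial for pure $\rho$, where $Y_z$ does not depend on $z$. Otherwise we use Ax's theorem \cite{Ax}: if holomorphic germs $y_1,\dots,y_N$ are $\mathbb Q$-linearly independent modulo constants, then $\mathbb C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N+1$ over $\mathbb C$.

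By Eq.~\eqref{eq:bound}, $g$ vanishes almost everywhere. By continuity, $H(\lambda(s))=S_\rho$ for all $s$. For $z=1/2+is$ we have $Y_{1-z}=Y_z^\dagger$, so $\lambda(s)$ is the spectrum of the analytic Hermitian family $Y_zY_{1-z}$. On a suitable interval of $s$, its nonzero eigenvalues are positive analytic functions. They extend to holomorphic germs $\lambda_k(z)$ that obey
\begin{equation}\label{eq:ent}
\textstyle\sum_k\lambda_k\ln\lambda_k=-S_\rho .
\end{equation}

Let $a_1,\dots,a_m$ be a $\mathbb Q$-basis for the span of the logarithms of the nonzero eigenvalues of $\rho$. Let $\mathbb K$ be the field of meromorphic germs that are algebraic over $\mathbb C(e^{a_1z},\dots,e^{a_mz})$. It contains the entries of $Y_zY_{1-z}$, and hence the $\lambda_k$. Its transcendence degree is at most $m$.

Choose $\ell_1,\dots,\ell_l$ among the $\ln\lambda_k$ so that $a_1z,\dots,a_mz,\ell_1,\dots,\ell_l$ is a $\mathbb Q$-basis, modulo constants, for the span of all $a_iz$ and $\ln\lambda_k$. The exponentials of these $m+l$ germs lie in $\mathbb K$. By Ax's theorem, $\mathbb K(z,\ell_1,\dots,\ell_l)$ has transcendence degree at least $m+l+1$. Therefore $z,\ell_1,\dots,\ell_l$ are algebraically independent over $\mathbb K$.

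Write $\ln\lambda_k=c_k+b_kz+\sum_jb_{kj}\ell_j$ with constant coefficients, and insert this in Eq.~\eqref{eq:ent}. Independence forces
\begin{equation}
\textstyle\sum_kb_k\lambda_k=\sum_kb_{kj}\lambda_k=0,\qquad\sum_kc_k\lambda_k=-S_\rho .
\end{equation}
It follows that $\sum_k\lambda_k(z)\ln\lambda_k(z')=-S_\rho$ for any two points $z,z'$ of the neighborhood. Thus $D(\lambda(s)\|\lambda(s'))=0$, and $\lambda(s)$ is locally constant. The characteristic polynomial of $Y_zY_{1-z}$ is entire in $z$, so it is constant on all of $\mathbb C$.

\subsection{All $Y_x$ with real $x$ have the same support}

Let $\nu$ be the number of nonzero eigenvalues of $Y_zY_{1-z}$. Then $\mathrm{rank}\,Y_z\ge\nu$ for every $z$. Equality holds on the line $\mathrm{Re}\,z=1/2$, so all minors of order $\nu+1$ vanish identically. Hence $\mathrm{rank}\,Y_z=\nu$ for every $z$.

For real $x$, $Y_x$ is a continuous Hermitian family of constant rank with $Y_1=\rho'\ge0$. Therefore $Y_x\ge0$ for all real $x$, and $\nu=\mathrm{rank}\,\rho'$.

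Let $r=\mathrm{rank}\,\rho$. By Eq.~\eqref{eq:HS}, $\tr\,Y_0=\tr\,Y_0^2=r$. The Cauchy--Schwarz inequality then gives $\nu\ge r$, with equality only if $Y_0$ is a projector. Exchanging $\rho$ and $\rho'$ gives $r\ge\nu$. So $Y_0$ is a projector of rank $r$.

Equation~\eqref{eq:HS} also gives $\tr[(\id-Y_0)Y_x]=0$. Each $Y_x$ is therefore supported on the range of $Y_0$ and is positive definite there. We restrict to this subspace, on which $Y_xY_{1-x}$ has the same spectrum as $Y_0Y_1=\rho'$.

\subsection{Partial transposition commutes with powers}

The determinant $f(x)=\det Y_x$ is a finite sum of real exponentials, and $f(x)f(1-x)$ is a nonzero constant. If $f$ contained two different exponents, its largest and smallest would produce a nonconstant term in this product. Hence $f(x)=e^{bx}$ for some $b$, since $f(0)=1$.

The matrix $Y_xY_{-x}$ is diagonalizable with positive eigenvalues. It has determinant one and, by Eq.~\eqref{eq:HS}, trace $r$. Equality in the inequality of arithmetic and geometric means gives $Y_{-x}=Y_x^{-1}$.

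We now show by induction that $Y_N=\rho'^N$. Assume this for the exponents $0,\dots,N$, with $N\ge1$. The Hermitian matrix $V=\rho'^{-N/2}Y_{N+1}\rho'^{-N/2}$ is similar to $Y_{N+1}Y_{-N}$, so it has the spectrum of $\rho'$. Moreover,
\begin{equation}
\tr[V\rho']=\tr[Y_{N+1}Y_{1-N}]=\tr\rho^2=\tr\rho'^2 .
\end{equation}
Thus $\tr(V-\rho')^2=0$, which means $Y_{N+1}=\rho'^{N+1}$.

Returning to the full space, we have $\phi(\rho)^\Gamma=\phi(\rho')$ for every polynomial $\phi$. Choose $\phi$ equal to one at the $j$-th eigenvalue of $\rho$, and zero at all other eigenvalues of $\rho$ and $\rho'$. Then $P_j^\Gamma=\phi(\rho')$ is a projector, which proves Eq.~\eqref{eq:result2}.

\section{Loss for product eigenstates}\label{app:product}

We turn a nearly lossless measurement on many copies into a protocol that identifies one state of $\mathcal C$. The embedding of a single copy among simulated ones follows the direct-sum arguments of communication complexity \cite{BJKS}.

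Let $\rho=\sum_xp_x\ket x\!\bra x$, and suppose an LOCC measurement on $n$ copies has $S_M\le n[S(\rho)+\epsilon]$. As in Appendix~\ref{app:rate}, we may assume that each $M_t$ is a product operator. For $\mathbf x=(x_1,\dots,x_n)$ define
\begin{equation}
P(t,\mathbf x)=p_{\mathbf x}\bra{\mathbf x}M_t\ket{\mathbf x},\qquad Q(\mathbf x|t)=\frac{\bra{\mathbf x}M_t\ket{\mathbf x}}{\tr M_t},
\end{equation}
with $p_{\mathbf x}=\prod_ip_{x_i}$. Averaging over $P$,
\begin{equation}
\Big\langle\ln\frac{P(\mathbf x|t)}{Q(\mathbf x|t)}\Big\rangle=S_M-nS(\rho)\le n\epsilon .
\end{equation}
By the chain rule there is a copy $i$ for which $\langle D(P_i\|Q_i)\rangle\le\epsilon$. Here $P_i$ and $Q_i$ are the distributions of $x_i$ conditioned on $t$ and $x_{<i}$. By Pinsker's inequality, their mean total variation distance is at most $\epsilon'=\sqrt{\epsilon/2}$.

The distribution $Q_i$ has a special form. Conditioning on $x_{<i}$ contracts $M_t$ with a product vector, and summing over $x_{>i}$ takes a partial trace. Both operations preserve products across $S$ and $A$. Therefore $Q_i(x)=\bra x\omega_S\otimes\omega_A\ket x$ for some single-copy states $\omega_S$ and $\omega_A$.

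If such a product state has no weight outside $\mathcal C$, its support is a product subspace inside the span of $\mathcal C$. By (i), the state is one of the $\ket x\!\bra x$. By compactness, for each $\delta>0$ there is $\zeta>0$ such that a weight below $\zeta$ outside $\mathcal C$ implies $\max_xQ_i(x)>1-\delta$.

Let $\eta=\|p-p^0\|_1$. The mean weight of $Q_i$ outside $\mathcal C$ is at most $\eta+\epsilon'$. By Markov's inequality, guessing $x_i$ as the maximizer of $Q_i$ fails with probability at most
\begin{equation}\label{eq:err}
\delta+(\eta+\epsilon')/\zeta+\epsilon' .
\end{equation}

This guess can be made by LOCC on a single unknown state $\ket x$. The agents place it at position $i$, draw the other labels from $p$ with shared randomness, prepare those product states locally, and perform $M$.

By (ii), every LOCC guess has error at least some $e_0>0$ under the prior $p^0$, and hence at least $e_0-\eta$ under $p$. Choose $\delta=e_0/2$, which fixes $\zeta$. Then Eq.~\eqref{eq:err} gives a contradiction whenever $\eta$ and $\epsilon$ are below a positive threshold. This threshold depends neither on $n$ nor on the number of rounds, which proves Eq.~\eqref{eq:result3}.

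\end{document}
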